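\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\qD}{\mathcal{D}}
\newcommand{\qE}{\mathcal{E}}
\newcommand{\qG}{\mathcal{G}}
\newcommand{\qH}{\mathcal{H}}
\newcommand{\qK}{\mathcal{K}}
\newcommand{\qL}{\mathcal{L}}
\newcommand{\qN}{\mathcal{N}}
\newcommand{\qP}{\mathcal{P}}
\newcommand{\qU}{\mathcal{U}}
\newcommand{\qY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\eins}{\mathbf{1}}
\newcommand{\cspan}{\overline{\operatorname{span}}}

\begin{document}

\title{Extensions of Weak Markov Processes\\ from a Single Time Step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

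\begin{abstract}
Gohm showed that the extensions of one discrete weak Markov process by another are classified by a contraction $\gamma$, and that each of them is equivalent to an explicit model, the $\gamma$-extension. We give a short self-contained proof of the full theorem. The contraction is obtained as the angle between the first time steps of the two processes, and one inner product identity shows that it is a complete invariant. The classification uses neither dilation theory, nor the Wold decomposition, nor a factorization through defect operators. The cascade formulas for the associated linear systems follow in a few lines.
\end{abstract}

\section{Introduction}

A weak Markov process in the sense of Bhat and Parthasarathy \cite{BP94,BP95} is described, in discrete time, by a row isometry $V$ together with a co-invariant subspace $\fh$. If a smaller subspace $\fg \subset \fh$ is also co-invariant, then it generates a subprocess, and $\fk = \fh \ominus \fg$ generates a quotient process. The restriction of $V^*$ to $\fh = \fg \oplus \fk$ is then triangular,
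\[
V^*|_\fh = \begin{pmatrix} A^\qG & X \\ 0 & A^\qK \end{pmatrix},
\]
and its diagonal entries belong to the two smaller processes. In how many ways can two given processes be joined like this? Gohm's classification theorem (\cite{Go15}, Theorem 4.3) answers that there is exactly one way for each contraction $\gamma \colon \qE^\fk_* \to \qE^\fg$ between two wandering subspaces, and it provides a model for each of them. Our aim is a simpler proof of this theorem.

We know of two earlier routes to it. The proof in \cite{Go15} works on the whole space of the process. It embeds both processes into the extension by uniqueness of minimal isometric dilations. It then determines the relative position of all translates of the two wandering subspaces and of the residual part in a Wold decomposition (Lemma 4.1 there), puts an isometry into a normal form (Lemma 4.4 there), and assembles an intertwining unitary from these pieces.

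The second route is indicated in a remark after that proof, and it is the earlier work closest to ours. By a theorem of Sz.-Nagy and Foias (\cite{SF67}, Th\'eor\`eme 1; see also \cite{FF90}, Chapter IV, Lemma 2.1), the corner of a triangular contraction is a contraction multiplied on both sides by defect operators of the diagonal entries. The version for row contractions is due to Dey and Gohm (\cite{DG11}, Proposition 3.1), and the theory of such liftings is continued in \cite{DGH15}. On this route one first proves the factorization, usually by applying the Douglas lemma to a column and then to a row. One then identifies the defect spaces with the wandering subspaces through the canonical form of the dilation \cite{Po89}, and finally matches the result with the model.

The proof below needs none of these steps. The spaces spanned by the two given processes up to time $1$ have obvious isometric embeddings $u$ and $v$ into any extension. Their angle operator $u^*v$ is automatically a contraction. Expanding one inner product gives four terms, three of which vanish, and the remaining one is a matrix element of $X$. This shows at once that $u^*v$ acts between the right subspaces and that it carries the same information as $X$.

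The statement, the model, and the interpretation of $\gamma$ as a restricted projection are all Gohm's. Describing a pair of embedded Hilbert spaces by their angle operator is a standard device from the theory of couplings, see \cite{AA66,PV92}. What we add is the observation that, applied to a single time step, this device yields the whole classification.

In Section 2 we fix the notation and record two elementary identities. Section 3 contains the theorem and its proof, including a check that the model is a process. In Section 4 we deduce the cascade formulas of \cite{Go15}. No result from the literature is used in the proofs.

\section{Weak Markov Processes}

Subspaces are closed, and $P_\qL$ is the orthogonal projection onto $\qL$. We fix a Hilbert space $\qP$ with orthonormal basis $(\epsilon_k)_{k=1}^d$, where $1 \le d \le \infty$. A \emph{row isometry} on $\qH$ is an isometry $V \colon \qH \otimes \qP \to \qH$. We put $V_k \xi := V(\xi \otimes \epsilon_k)$, and $V_\alpha := V_{\alpha_1} \cdots V_{\alpha_n}$ for a word $\alpha = \alpha_1 \ldots \alpha_n$ in the free semigroup $F_d^+$. The empty word is $0$, and $V_0 := \eins$. A subspace $\fh$ is \emph{co-invariant} if $V^* \fh \subset \fh \otimes \qP$ or, equivalently, if $\qH \ominus \fh$ is invariant under every $V_k$.

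\begin{Definition}\normalfont
A \emph{process} $(\qH,V,\fh)$ consists of a row isometry $V$ on $\qH$ and a co-invariant subspace $\fh$ such that $\qH = \cspan\{V_\alpha \fh \colon \alpha \in F_d^+\}$. We write
\[
A := V^*|_\fh \colon \fh \to \fh \otimes \qP, \qquad
\fh_1 := \overline{\fh + V(\fh \otimes \qP)},
\]
and define $\qE$ and $\qE_*$ by
\[
\fh_1 = \fh \oplus \qE = V(\fh \otimes \qP) \oplus \qE_* .
\]
\end{Definition}

Since $V^*$ maps $\fh_1$ into $\fh \otimes \qP$, the set $V^* \qE_*$ is both contained in $\fh \otimes \qP$ and orthogonal to it. Thus
\begin{equation}\label{eq:kernel}
V^* \qE_* = \{0\}.
\end{equation}
Since $V$ is isometric, we also have
\begin{equation}\label{eq:norm}
\|a + Vx\|^2 = \|a\|^2 + \|x\|^2 + 2 \operatorname{Re} \langle Aa, x \rangle
\qquad (a \in \fh,\ x \in \fh \otimes \qP).
\end{equation}

As in \cite{Go15}, a \emph{morphism} from $(\qH,V,\fh)$ to $(\qH',V',\fh')$ is a contraction $t \colon \fh \to \fh'$ with $A't = (t \otimes \eins)A$. The isomorphisms are the unitary morphisms.

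\medskip\noindent
Remark: Isomorphic processes may also be identified on their large spaces, by $V_\alpha a \mapsto V'_\alpha ta$. Indeed, for $a,a' \in \fh$ the number $\langle V_\alpha a, V_\beta a' \rangle$ vanishes unless one of the two words begins with the other, and $\langle V_\alpha a, V_{\alpha\sigma} a' \rangle = \langle V_\sigma^* a, a' \rangle$ depends only on $A$. We use this well known fact (compare \cite{Po89}) only to explain the notation in (\ref{eq:proj}) below.

\section{Angle Operators and $\gamma$-Extensions}

From now on two processes $(\qG,V^\qG,\fg)$ and $(\qK,V^\qK,\fk)$ are given. Their data are denoted $A^\qG, \fg_1, \qE^\fg$ and $A^\qK, \fk_1, \qE^\fk, \qE^\fk_*$. An \emph{extension} is a short exact sequence
\[
0 \longrightarrow (\qG,V^\qG,\fg) \stackrel{\iota}{\longrightarrow} (\qH,V,\fh)
\stackrel{\pi}{\longrightarrow} (\qK,V^\qK,\fk) \longrightarrow 0 .
\]
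This means that $\iota$ is an isometric morphism, $\pi$ is a coisometric morphism, and $\iota\fg = \ker \pi$. It is \emph{equivalent} to a second extension, written with primes, if there is an isomorphism $j \colon \fh \to \fh'$ with $j\iota = \iota'$ and $\pi' j = \pi$.

We always identify $\fg \oplus \fk$ with $\fh$ by the unitary $a \oplus b \mapsto \iota a + \pi^* b$. Then $\iota$ is the inclusion $\eins_\fg$ and $\pi = P_\fk$. These two maps are morphisms precisely when
\begin{equation}\label{eq:block}
A = \begin{pmatrix} A^\qG & X \\ 0 & A^\qK \end{pmatrix}
\qquad \text{for some } X \colon \fk \to \fg \otimes \qP .
\end{equation}
The only unitary $j$ on $\fg \oplus \fk$ which fixes $\fg$ pointwise and satisfies $P_\fk j = P_\fk$ is the identity. Hence two extensions are equivalent if and only if they have the same corner $X$.

\begin{Lemma}\normalfont \label{lem:angle}
For every extension the formulas
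\begin{align*}
u(a + V^\qG x) &:= a + Vx && (a \in \fg,\ x \in \fg \otimes \qP), \\
v(b + V^\qK y) &:= b + Vy && (b \in \fk,\ y \in \fk \otimes \qP)
\end{align*}
define isometries $u \colon \fg_1 \to \qH$ and $v \colon \fk_1 \to \qH$, and
\[
u^* v = \gamma\, P_{\qE^\fk_*}
\]
for a unique contraction $\gamma \colon \qE^\fk_* \to \qE^\fg$, which we call the \emph{angle operator} of the extension. Two extensions are equivalent if and only if their angle operators are equal.
\end{Lemma}

\begin{proof}
The diagonal entries of $A$ are $A^\qG$ and $A^\qK$. So by (\ref{eq:norm}) both formulas preserve norms, and they define isometries on the closures $\fg_1$ and $\fk_1$. Further
\begin{equation}\label{eq:key}
\big\langle u^*v\,(b + V^\qK y),\; a + V^\qG x \big\rangle
= \langle b + Vy,\; a + Vx \rangle
= \langle Xb, x \rangle ,
\end{equation}
because $\langle b,a \rangle = 0$, $\langle Vy,Vx \rangle = \langle y,x \rangle = 0$ and $\langle Vy,a \rangle = \langle y, A^\qG a \rangle = 0$.

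The vectors $b + V^\qK y$ are dense in $\fk_1$, and the vectors $a + V^\qG x$ are dense in $\fg_1$. Taking $b=0$ we see that the contraction $u^*v$ vanishes on $V^\qK(\fk \otimes \qP) = \fk_1 \ominus \qE^\fk_*$. Taking $x=0$ we see that its range lies in $\fg_1 \ominus \fg = \qE^\fg$. This gives $\gamma$. Finally, by (\ref{eq:key}) each of $u^*v$ and $X$ determines the other.
\end{proof}

It remains to see that every contraction is an angle operator. For this we recall the model from \cite{Go15}, Definition 4.2.

\begin{Definition}\normalfont \label{def:model}
Let $\gamma \colon \qE^\fk_* \to \qE^\fg$ be a contraction. Put $D_{\gamma^*} := (\eins - \gamma\gamma^*)^{1/2}$, and let $\qD_\alpha$ ($\alpha \in F_d^+$) be copies of $\overline{D_{\gamma^*} \qE^\fg}$. On
\[
\qN := \qK \oplus \bigoplus_{\alpha \in F_d^+} \qD_\alpha
\]
let $W$ be the direct sum of $V^\qK$ and the row shift whose $k$-th entry moves $\qD_\alpha$ identically onto $\qD_{k\alpha}$. Let
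\[
w := \begin{pmatrix} \gamma^* \\ D_{\gamma^*} \end{pmatrix} \colon \;
\qE^\fg \to \qE^\fk_* \oplus \qD_0 \subset \qN .
\]
The \emph{$\gamma$-extension} $(\qG,V^\qG,\fg) \oplus_\gamma (\qK,V^\qK,\fk)$ is the triple $(\qH,V,\fh)$ with
\[
\qH := \fg \oplus \qN, \qquad \fh := \fg \oplus \fk, \qquad
V := \begin{cases}
(\eins_\fg \oplus w)\, V^\qG & \text{on } \fg \otimes \qP, \\
W & \text{on } \qN \otimes \qP .
\end{cases}
\]
\end{Definition}

\begin{Theorem}[\cite{Go15}, Theorem 4.3]\normalfont \label{thm:main}
Let $(\qG,V^\qG,\fg)$ and $(\qK,V^\qK,\fk)$ be processes with the same space $\qP$.
\begin{itemize}
\item[(a)] For every contraction $\gamma \colon \qE^\fk_* \to \qE^\fg$ the $\gamma$-extension is a process, and with the morphisms $\eins_\fg$ and $P_\fk$ it is an extension. It has $(\qG,V^\qG,\fg)$ as a subprocess and $(\qK,V^\qK,\fk)$ as the corresponding quotient process: $\fg$ is co-invariant for $V$, and the two processes are the restrictions of $V$ to the invariant subspaces generated by $\fg$ and by $\fk$. With $\qG$ and $\qE^\fg$ regarded in this way as subspaces of $\qH$,
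\begin{equation}\label{eq:proj}
\gamma = P_{\qE^\fg}|_{\qE^\fk_*} = P_\qG|_{\qE^\fk_*}, \qquad
\gamma^* = P_{\qE^\fk_*}|_{\qE^\fg} = P_\qK|_{\qE^\fg} .
\end{equation}
\item[(b)] Every extension is equivalent to a $\gamma$-extension.
\item[(c)] The $\gamma_1$-extension and the $\gamma_2$-extension are equivalent if and only if $\gamma_1 = \gamma_2$.
\end{itemize}
\end{Theorem}

\begin{proof}
\emph{The model is an extension.} The map $w$ is isometric because $\gamma\gamma^* + D_{\gamma^*}^2 = \eins$. By (\ref{eq:kernel}), applied to $V^\qK$, the range of $w$ is orthogonal to the range of $W$. So we have an orthogonal sum
\begin{equation}\label{eq:sum}
\fg \,\oplus\, w\qE^\fg \,\oplus\, W(\qN \otimes \qP).
\end{equation}
The operator $V$ maps $\fg \otimes \qP$ isometrically into the sum of the first two summands, and $\qN \otimes \qP$ isometrically onto the third. Hence $V$ is a row isometry. The subspaces $\qN$ and $(\qK \ominus \fk) \oplus \bigoplus_\alpha \qD_\alpha$ are invariant, so their orthogonal complements $\fg$ and $\fh$ are co-invariant.

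The invariant subspace generated by $\fh$ contains $\qK$ and
\[
\overline{\fg + V(\fg \otimes \qP)} = \fg \oplus w\qE^\fg .
\]
Therefore it contains the dense subset $D_{\gamma^*}\qE^\fg$ of $\qD_0$, and hence every $\qD_\alpha$. Thus $(\qH,V,\fh)$ is a process. Since $\fg$ is co-invariant, $P_\fg V = P_\fg V^\qG$ on $\fg \otimes \qP$ and $V = V^\qK$ on $\fk \otimes \qP$, the operator $A$ has the form (\ref{eq:block}). So we have an extension.

\emph{Classification.} In the model, the isometry $u$ of Lemma \ref{lem:angle} is $\eins_\fg \oplus w$, and $v$ is the inclusion of $\fk_1 \subset \qK$. Hence $v^*u = \gamma^* P_{\qE^\fg}$, that is, the angle operator of the $\gamma$-extension is $\gamma$. Now (b) and (c) are immediate from Lemma \ref{lem:angle}.

\emph{The remaining assertions in} (a). The invariant subspace generated by $\fk$ is $\qK$, and $V$ restricts to $V^\qK$ there. The invariant subspace $\qG'$ generated by $\fg$ carries a process with $V^*|_\fg = A^\qG$. So the identity of $\fg$ is an isomorphism from $(\qG,V^\qG,\fg)$ to this process, and it identifies $\qG$ with $\qG'$ and $e \in \qE^\fg$ with $we$. Both formulas for $\gamma^*$ can be read off from the definition of $w$, and the first formula for $\gamma$ follows by taking adjoints.

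Finally, the sum (\ref{eq:sum}) contains $\fg$ and the range of $V$, so it contains $\qG'$. A vector $\eta \in \qE^\fk_*$ is orthogonal to its first and third summands. Thus $\eta - P_{w\qE^\fg}\eta$ is orthogonal to $\qG'$. Since $w\qE^\fg \subset \qG'$, we get $P_{\qG'}\eta = P_{w\qE^\fg}\eta$, which is the second formula for $\gamma$.
\end{proof}

\noindent
Remark: The factorization from \cite{SF67,DG11} appears here as a consequence. With $a=0$ and $y=0$, the identity (\ref{eq:key}) says that
\[
X = \big(P_{\qE^\fg} V^\qG|_{\fg \otimes \qP}\big)^* \; \gamma \; \big(P_{\qE^\fk_*}|_\fk\big).
\]
The two operators in parentheses have dense ranges in $\qE^\fg$ and $\qE^\fk_*$, and
\[
\|P_{\qE^\fg} V^\qG x\|^2 = \|x\|^2 - \|A^{\qG*}x\|^2, \qquad
\|P_{\qE^\fk_*} b\|^2 = \|b\|^2 - \|A^\qK b\|^2 .
\]
So their moduli are the defect operators of $A^{\qG*}$ and $A^\qK$, and polar decomposition gives the classical formula.

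\section{Cascades of Systems}

The angle operator also explains why a $\gamma$-extension behaves like two linear systems in series. For a process $(\qH,V,\fh)$, an input space $\qU \subset \qE$ and an output space $\qY \subset \fh_1$ determine the \emph{structure maps} $A,B,C,D$ of a noncommutative Fornasini-Marchesini system by
\[
A\xi + B\eta = V^*(\xi + \eta), \qquad C\xi + D\eta = P_\qY(\xi + \eta)
\qquad (\xi \in \fh,\ \eta \in \qU).
\]
Choose such spaces $\qU^\qG, \qY^\qG$ and $\qU^\qK, \qY^\qK$ for the two given processes. We regard them as subspaces of the $\gamma$-extension, and we give the latter the input space $\qU^\qK$ and the output space $\qY^\qG$. Put $\Gamma := P_{\qU^\qG}|_{\qY^\qK}$.

\begin{Corollary}[\cite{Go15}, Theorem 5.1]\normalfont
Suppose that, as operators on $\fk_1$,
\[
P_{\qU^\qG}\, \gamma P_{\qE^\fk_*} = \gamma P_{\qE^\fk_*} = \gamma P_{\qE^\fk_*} P_{\qY^\qK}.
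\]
Then, with respect to $\fh = \fg \oplus \fk$, the structure maps of the $\gamma$-extension are
\[
A = \begin{pmatrix} A^\qG & B^\qG \Gamma C^\qK \\ 0 & A^\qK \end{pmatrix}, \qquad
B = \begin{pmatrix} B^\qG \Gamma D^\qK \\ B^\qK \end{pmatrix},
\]
\[
C = \begin{pmatrix} C^\qG & D^\qG \Gamma C^\qK \end{pmatrix}, \qquad
D = D^\qG \Gamma D^\qK .
\]
\end{Corollary}

\begin{proof}
On $\fk_1$ we have $P_{\fg_1} = u^*v = \gamma P_{\qE^\fk_*}$, and by the hypothesis this equals $\Gamma P_{\qY^\qK}$. Let $\zeta = a + b + \eta$ with $a \in \fg$, $b \in \fk$, $\eta \in \qU^\qK$. Then
\[
P_{\fg_1} \zeta = a + \Gamma (C^\qK b + D^\qK \eta) \;\in\; \fg \oplus \qU^\qG .
\]
Both $V(\fg \otimes \qP)$ and $\qY^\qG$ lie in $\fg_1$. So the component of $V^*\zeta$ in $\fg \otimes \qP$ and the output $P_{\qY^\qG}\zeta$ are obtained by applying the structure maps of the subprocess to this vector. The component of $V^*\zeta$ in $\fk \otimes \qP$ is $V^{\qK*}(b + \eta) = A^\qK b + B^\qK \eta$.
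\end{proof}

\noindent
Remark: We have not treated observability, but Theorem \ref{thm:main} calls for one caution about it. In the arXiv version of \cite{Go15}, Theorem 6.3 lists as equivalent the conditions (4a), that $V^\qK$ is a row shift and $\gamma$ is injective, and (4b), that $V^\qK$ is a row shift and $\gamma$ is isometric. Since every contraction $\gamma$ occurs, this requires an additional hypothesis. For example, let $d=1$ and let both processes be the unilateral shift on $\ell^2$ together with the span of the first basis vector. Then $\qE^\fk_*$ and $\qE^\fg$ are one-dimensional, and a $\gamma$ of norm $\frac12$ satisfies (4a) but not (4b). The classification and the cascade formulas are not affected.

\end{document}
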